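\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\on}{\operatorname}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\Rt}{\mathfrak{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Co}{\mathcal{C}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tpi}{2\pi i}
\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\ol}{\overline}
\newcommand{\Ad}{\on{Ad}}
\newcommand{\Eul}{\on{Eul}}
\newcommand{\Pol}{\on{Pol}}
\newcommand{\vol}{\on{vol}}
\newcommand{\Vol}{\on{Vol}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\qu}{/\kern-.7ex/}
\newcommand{\rsum}{\sideset{}{'}\sum}

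\begin{document}
\sloppy

\title[Witten's formulas by Poisson summation]
{Witten's formulas for intersection pairings by Poisson summation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Witten's formulas express the intersection pairings on moduli spaces of
flat $G$-bundles as sums over the irreducible representations of $G$.
Meinrenken derived them, for all simple and simply connected $G$ and
arbitrary regular markings, from a localization formula for group-valued
moment maps. We give a short proof of both results. The terms of the
series are the Fourier coefficients of a single equivariant form, and
Poisson's formula on the maximal torus sums them.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix a compact, connected Lie group $G$, an oriented surface of genus $s$
with $r$ boundary circles, and conjugacy classes
$\Co_1,\ldots,\Co_r\subset G$. The flat $G$-bundles on the surface with
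boundary holonomies in these classes are parametrized by
$\M=\Phi^{-1}(e)/G$, where
\begin{equation}\label{eq:M}
\Phi\colon M=G^{2s}\times\Co_1\times\cdots\times\Co_r\to G,\qquad
\Phi(a,b,u)=\prod_{j=1}^s[a_j,b_j]\prod_{l=1}^r u_l .
\end{equation}
When $e$ is a regular value, $\M$ is a compact symplectic orbifold. Each
invariant polynomial on $\g$ determines cohomology classes on $\M$ of
types $\mathfrak a$, $\mathfrak b$ and $\mathfrak f$, which go back to
Atiyah and Bott \cite{AB}.

In 1992 Witten \cite{W} predicted all pairings of these classes. Jeffrey
and Kirwan \cite{JK2} proved his formulas for $\on{SU}(n)$, with holonomy
a generator of the center, by means of iterated residues. Liu \cite{Liu}
obtained the volumes and some of the pairings from the heat kernel on $G$.
The localization theorem of Alekseev, Meinrenken and Woodward \cite{AMW1}
for group-valued moment maps \cite{AMM} covers the symplectic class
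together with all classes that extend to $M$; a residue version is due to
Jeffrey and Song \cite{JS}. The remaining classes of type $\mathfrak f$
were included by Meinrenken \cite{M}, who settled the general case.
Teleman and Woodward \cite{TW} showed how the formulas arise as the large
level limit of an index formula, with full details for $\on{SL}(2)$; see
also Loizides \cite{Lo}.

The proof in \cite{M} attaches a distribution on $G$ to a twisted
equivariant current. The Fourier coefficients of this distribution are
found by passing to the maximal torus $T$. Its value at $e$ is found by
passing to $\g$, where the theory of Duistermaat--Heckman distributions
\cite{JK1} applies. Most of the work goes into matching the two
descriptions. This uses the twisted cohomology of currents on $\g$,
restriction isomorphisms for invariant distributions on $\g$ and on $G$,
the Duflo map, and a formal Fourier integral operator.

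In this paper we prove the localization formula of \cite{M}
(Theorem~\ref{th:main}) and the Witten formulas
(Theorem~\ref{th:witten}) without any of these tools. The point is to
multiply the abelianized integrand by the product $\Pi$ of the positive
roots at the outset. This one factor removes the singular weights from
the Fourier series on $T$. It converts the Hessian on $\ft$ into the
Hessian on $\g$. It also converts an integral over $\Phi^{-1}(e)/T$ into
one over $\Phi^{-1}(e)/G$. What is left is a Fourier series on $T$, which
Poisson's formula turns into an elementary integral near $\Phi^{-1}(e)$.
No passage to $\g$ takes place, so there is nothing to match.

The ingredients have the following sources. The forms $\gamma^p$ and
$\tau$ used for abelianization are those of \cite{M}, and the fixed point
computations for \eqref{eq:M} follow \cite{AMW1,M}. The passage from
$\Phi^{-1}(e)/T$ to $\Phi^{-1}(e)/G$ is Martin's \cite{Ma}, and was
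combined with residues in \cite{JK2,JS}. The integral near $\Phi^{-1}(e)$
is the abelian case of a calculation in \cite{W,JK1,V}. The change of
variables is Witten's, and he also used Poisson summation in examples. Our
contribution is the way these are combined. We use no result of \cite{M};
the general facts about equivariant forms that we need are stated in
Appendix~\ref{app:eq}.

Section~\ref{sec:group} states the localization formula.
Section~\ref{sec:abel} identifies its terms with Fourier coefficients, and
Section~\ref{sec:poisson} sums them. Section~\ref{sec:witten} treats the
moduli spaces. There one factor in the formula printed in \cite{M} has to
be placed inside a sum over the Weyl group; see Remark~\ref{rem:printed}.

\medskip
\noindent{\bf Notation.}
The Lie algebra $\g$ carries an invariant inner product, by which we
identify it with $\g^*$ and measure all volumes. Let $T$ be a maximal
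torus, $W$ the Weyl group, $\Lambda\subset\ft$ the kernel of $\exp$, and
$\Lambda^*$ the dual lattice. For $\nu\in\Lambda^*$ put
$\eps_\nu(\exp\mu)=e^{\tpi\nu\cdot\mu}$. Let $\Rt_+\subset\Lambda^*$ be a
system of positive roots, $n_+$ their number and $\rho$ their half-sum.
The space $\fp=\ft^\perp$ is a sum of complex lines $\fp_\alpha$ of weights
$\alpha\in\Rt_+$, and is oriented accordingly. Put
\[
\Pi(\xi)=\prod_{\alpha\in\Rt_+}\alpha\cdot\xi,\qquad
d_\nu=\Pi(\nu)/\Pi(\rho).
\]
Let $\Lambda^*_{++}$ be the set of regular dominant weights. If $\rho$ is a
weight, these are the $\nu=\lambda+\rho$ with $\lambda$ in the set
$\Lambda^*_+$ of dominant weights. In that case $d_\nu=\dim V_\lambda$,
where $V_\lambda$ is the irreducible representation with highest weight
$\lambda$ and character $\chi_\lambda$. The formula
$\vol_{G/T}^{-1}=(2\pi)^{n_+}\Pi(\rho)$ of \cite[Corollary 7.27]{BGV} gives
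\begin{equation}\label{eq:const}
(-1)^{n_+}(\tpi)^{\dim T}\vol_T^2=(\tpi)^{\dim G}\vol_G^2\,\Pi(\rho)^2 .
\end{equation}

The Maurer--Cartan forms are $\theta^L,\theta^R$ on $G$ and $\theta_T$ on
$T$. On a $G$-manifold $X$ we put
$\xi_X(x)=\frac{d}{dt}\big|_0\exp(t\xi).x$ and
$\dd_\xi=\dd-\iota(\xi_X)$. The Cartan complex $\Om_G(X)$ consists of the
equivariant polynomial maps $\beta\colon\g\to\Om(X)$, with
$(\dd_G\beta)(\xi)=\dd_\xi\beta(\xi)$. This is the differential of
\cite{AMW2}; the opposite sign for $\xi_X$ amounts to replacing $\xi$ by
$-\xi$ in all forms. The Fourier transform on $\ft$ is
$\hat f(\mu)=\int f(\xi)e^{-\tpi\xi\cdot\mu}\,\dd\xi$.

\section{Group-valued moment maps}\label{sec:group}

\subsection{Higher q-Hamiltonian forms}
For a real invariant polynomial $p$ on $\g$, let $p'$ be its gradient and
$p''$ its Hessian. With $G$ acting on itself by conjugation, the form
\begin{equation}\label{eq:eta}
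\eta^p(\xi)=\theta^L\cdot\int_0^1 p'\Big((1-t)\xi+t\Ad_{g^{-1}}\xi
+\tfrac{t(1-t)}{2}[\theta^L,\theta^L]\Big)\,\dd t
\end{equation}
is a cocycle in $\Om_G(G)$ (Appendix~\ref{app:cs}). For $\xi\in\ft$ its
pull-back to $T$ is $p'(\xi)\cdot\theta_T$. For $p=\frac12\|\xi\|^2$ it is
\[
\eta(\xi)=\tfrac1{12}\theta^L\cdot[\theta^L,\theta^L]
+\tfrac12(\theta^L+\theta^R)\cdot\xi .
\]

From now on
\[
p=\tfrac12\|\xi\|^2+q,\qquad q=\sum_j\delta_jp_j,
\]
with finitely many invariant polynomials $p_j$ and formal parameters
$\delta_j$. Statements about power series in $\delta$, such as polynomial
dependence, support or convergence, refer to each coefficient.

In Sections~\ref{sec:group}--\ref{sec:poisson} we fix a compact oriented
$G$-manifold $M$, an equivariant map $\Phi\colon M\to G$ having $e$ as a
regular value, a cocycle $\beta\in\Om_G(M)$, and a form
\begin{equation}\label{eq:omp}
\om^p=\om+\sum_j\delta_j\om^{p_j}\quad\text{with}\quad
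\dd_G\om^p=\Phi^*\eta^p .
\end{equation}
Here $\om$ is an invariant $2$-form and $\om^{p_j}\in\Om_G(M)$. In the
terminology of \cite{M}, $(M,\om,\Phi)$ is a possibly degenerate
q-Hamiltonian space and $\om^p$ is a higher q-Hamiltonian form.

\subsection{Symplectic quotients}
Let $Z=\Phi^{-1}(e)$ and $M\qu G=Z/G$. At points of $Z$, equation
\eqref{eq:omp} gives
\begin{equation}\label{eq:moment}
\iota(\xi_M)\om=-\xi\cdot\Phi^*\theta^L .
\end{equation}
Since $e$ is a regular value, the action on $Z$ is therefore locally free.
The pull-backs of $\beta$ and $\om^p$ to $Z$ are cocycles. By Cartan's
theorem they are cohomologous to basic forms $\beta_\red$ and
$\om^p_\red$. We abbreviate
\[
\beta_0=\beta_\red\,e^{\tpi\om^p_\red}.
\]

Choose a connection $\Theta\in\Om^1(Z)\otimes\g$, with
$\iota(\xi_Z)\Theta=\xi$. We orient $Z/G$ by requiring that along $Z$
\begin{equation}\label{eq:orient}
o_M=o_{Z/G}\wedge\prod_a\big(\Phi^*\theta^{L,a}\wedge\Theta^a\big),
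\end{equation}
where $a$ labels an orthonormal basis of $\g$. Suppose that $\om$ is
non-degenerate along $Z$ and defines the orientation of $M$ there. Then
\eqref{eq:moment} shows that $o_{Z/G}$ is the symplectic orientation. This
applies to a non-degenerate q-Hamiltonian space with its canonical
orientation, which exists when $\rho$ is a weight \cite[\S3.1]{AMW2}. We
orient $Z/T$ as a bundle over $Z/G$ whose fiber $G/T$ is oriented by $\fp$.

Square brackets denote orbifold integrals. Thus
\[
\int_{[Z/G]}=\sum_j\frac1{k_j}\int_{(M\qu G)_j},
\]
where $k_j$ is the order of a generic stabilizer over the $j$th component.
Equivalently, one multiplies by the volume form along the orbits,
integrates over $Z$, and divides by $\vol_G$. The same applies to $[Z/T]$.

\subsection{Witten's change of variables}
The map $p'$ is equivariant, so it preserves $\ft$. It is the identity at
$\delta=0$. Hence for $\nu\in\ft$ the equation $p'(\xi)=\nu$ has a unique
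solution $\xi_\nu\in\ft[[\delta]]$, which is polynomial and $W$-equivariant
in $\nu$.

Differentiating $p'(\Ad_g\xi)=\Ad_gp'(\xi)$ gives
$p''(\xi)[y,\xi]=[y,p'(\xi)]$ for $y\in\g$. So for regular $\xi\in\ft$,
\begin{equation}\label{eq:hessian}
p''(\xi)\big|_{\fp_\alpha}=\frac{\alpha\cdot p'(\xi)}{\alpha\cdot\xi},
\qquad
\frac{\Pi(\xi)^2}{\det p_\ft''(\xi)}=\frac{\Pi(p'(\xi))^2}{\det p''(\xi)},
\end{equation}
where $p_\ft$ is the restriction of $p$ to $\ft$.

\subsection{The localization formula}
Let $\nu\in\Lambda^*$ be regular. By equivariance, $\Phi$ maps each
component $F$ of the zero set of $\nu_M$ into $T$. Let $N_F$ be the normal
bundle of $F$, and put
\begin{equation}\label{eq:I}
\I(\nu)=\sum_F\int_F\frac{\beta(\xi)\,e^{\tpi\om^p(\xi)}}{\Eul(N_F,\xi)}\,
\Phi^*\ol{\eps_\nu},\qquad \xi=\xi_\nu .
\end{equation}

The series below need not converge, and we regularize it as follows. Fix a
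$W$-invariant Schwartz function $f$ on $\ft$ with $f(0)=1$. Write
$\sum'_\nu$ for the limit as $L\to\infty$ of the sum with the factor
$f(\nu/L)$ inserted. The choice $f=e^{-\|\nu\|^2}$ is the regularization
of \cite[\S5.4]{M}. For an absolutely convergent series, $\sum'$ is the
ordinary sum.

\begin{theorem}[Localization formula {\cite[\S6.3]{M}}]\label{th:main}
The regularized sum below exists, and
\[
\sum_j\frac1{k_j}\int_{(M\qu G)_j}\beta_\red\,e^{\tpi\om^p_\red}
=\frac{(\tpi)^{-\dim G}}{\vol_G^2}
\rsum_{\nu\in\Lambda^*_{++}}\frac{d_\nu^2}{\det p''(\xi_\nu)}\,\I(\nu).
\]
\end{theorem}

The formula of \cite{M} is the case where $\rho$ is a weight, so that
$\nu=\lambda+\rho$ and $d_\nu=\dim V_\lambda$. The proof occupies the next
two sections.

\section{Abelianization}\label{sec:abel}

\subsection{The form $\psi$}
Choose open balls $B\subset\ft$ and $D\subset\fp$ about $0$, so small that
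\begin{itemize}
\item $(t,y)\mapsto t\exp y$ is a diffeomorphism from $T\times D$ onto an
open set $U\subset G$;
\item $\exp$ is injective on $B$, and $\exp(B)\exp(D)$ consists of regular
values of $\Phi$.
\end{itemize}
We identify $U$ with $T\times D$; the torus acts trivially on the first
factor and linearly on the second. Let $\pi\colon U\to T$ be the
projection. From here on we restrict equivariant forms to $\xi\in\ft$.

Let $\gamma^p\in\Om_T(U)[[\delta]]$ be the image of $\eta^p$ under the
homotopy operator for the scaling of $D$. It pulls back to zero on $T$, and
\[
\dd_T\gamma^p=\eta^p-p'(\xi)\cdot\pi^*\theta_T .
\]
At $\delta=0$ it is an ordinary $2$-form, because its $0$-form part at
$(t,y)$ is $\frac12(y+\Ad_ty)\cdot\xi=0$. Hence $e^{-\tpi\gamma^p}$ is
polynomial in $\xi$, and so is $e^{\tpi\om^p}$. Let $\tau\in\Om_T(D)$ be a
compactly supported Thom form, regarded as a form on $U$. Its pull-back to
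$T$ is $\Pi(\xi)$.

On $N=\Phi^{-1}(U)$ put $\Phi_N=\pi\circ\Phi$ and
\begin{equation}\label{eq:psi}
\psi=\Pi\,\beta\,e^{\tpi(\om^p-\Phi^*\gamma^p)}\,\Phi^*\tau
\ \in\ \Om_T(N)[[\delta]].
\end{equation}
This form has compact support and satisfies
\begin{equation}\label{eq:dpsi}
\dd_\xi\psi(\xi)=\tpi\,\big(p'(\xi)\cdot\Phi_N^*\theta_T\big)\,\psi(\xi).
\end{equation}

\subsection{Fourier coefficients}
For every weight $\nu\in\Lambda^*$ define
\[
c(\nu)=\frac{1}{\det p''_\ft(\xi_\nu)}\int_N\psi(\xi_\nu)\,
\Phi_N^*\ol{\eps_\nu}.
\]
Since $\psi(\xi_\nu)/\det p''_\ft(\xi_\nu)$ is polynomial in $\nu$, the
function $c$ has polynomial growth.

\begin{proposition}\label{prop:coeff}
The function $c$ is $W$-invariant and vanishes at singular weights. For
regular $\nu$,
\[
c(\nu)=\frac{\Pi(\nu)^2}{\det p''(\xi_\nu)}\,\I(\nu).
\]
\end{proposition}

\begin{proof}
If a reflection fixes $\nu$ then it fixes $\xi_\nu$. So $\Pi(\xi_\nu)=0$
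and $c(\nu)=0$.

Let $\nu$ be regular, and take the $\delta_j$ to be small real numbers.
Both sides of the asserted formula are then analytic functions of $\delta$,
whose Taylor series are the formal expressions, and $\xi=\xi_\nu$ is a
point of $\ft$ close to $\nu$. By \eqref{eq:dpsi} the form
$\psi(\xi)\Phi_N^*\ol{\eps_\nu}$, extended by zero to $M$, is
$\dd_\xi$-closed. We localize its integral to the zero set of $\nu_M$ by
\eqref{eq:bv}. On this set $\Phi$ takes values in $T$, so that
$\Phi_N=\Phi$, $\Phi^*\gamma^p=0$ and $\Phi^*\tau=\Pi(\xi)$. Therefore
$c(\nu)=\Pi(\xi)^2\,\I(\nu)/\det p''_\ft(\xi)$, and \eqref{eq:hessian}
gives the formula.

Finally $\I(w\nu)=\I(\nu)$, because $\beta,\om^p,\Phi$ are $G$-equivariant
and $G$ preserves the orientation of $M$.
\end{proof}

\section{Poisson summation}\label{sec:poisson}

\subsection{The sum over the weight lattice}
The $\ft$-component $\vartheta$ of $\Theta$ is a connection for the
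$T$-action on $Z$. Its curvature $\kappa=\dd\vartheta$ is $T$-basic, and
\begin{equation}\label{eq:curv}
\dd_\xi\vartheta=\kappa-\xi .
\end{equation}
Smooth functions on $\ft$ are evaluated on $\kappa$ by Taylor expansion
at $0$.

\begin{proposition}\label{prop:poisson}
Let $h$ be a Schwartz function on $\ft$ with $\hat h\in C_c^\infty(B)$.
Then
\begin{equation}\label{eq:poisson}
\sum_{\nu\in\Lambda^*}h(\nu)\,c(\nu)
=(-1)^{n_+}(\tpi)^{\dim T}\vol_T^2
\int_{[Z/T]}h(p'(\kappa))\,\Pi(\kappa)\,\beta_0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $Y=\Phi_N^{-1}(\exp B)$, and write $\Phi=\exp(\mu)\exp(y)$ on $Y$. The
map $(\mu,y)\colon Y\to B\times D$ is a proper $T$-equivariant submersion.
Parallel transport along rays, for an invariant Ehresmann connection,
identifies $Y$ equivariantly with $Z\times B\times D$.

\smallskip\noindent\emph{Step 1: summation.}
For $x\in N$, the function
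\[
u_x(\zeta)=h(\zeta)\,\psi(\xi_\zeta)_x\,/\det p''_\ft(\xi_\zeta),
\qquad\zeta\in\ft,
\]
is $h$ times a polynomial, so $\hat u_x$ is supported in $B$. Poisson's
formula reads
\[
\sum_{\nu\in\Lambda^*}u_x(\nu)\,e^{-\tpi\nu\cdot\mu}
=\vol_T\sum_{m\in\Lambda}\hat u_x(\mu+m).
\]
Take $\exp\mu=\Phi_N(x)$. The left side converges uniformly in $x$. The
right side vanishes for $x\notin Y$, and equals $\vol_T\,\hat u_x(\mu(x))$
for $x\in Y$. Now integrate over $N$, and substitute $\zeta=p'(\xi)$ in the
Fourier integral (Lemma~\ref{lem:change}). The Jacobian cancels
$\det p''_\ft$, and we obtain
\begin{equation}\label{eq:step1}
\sum_\nu h(\nu)c(\nu)=\vol_T\int_Y\Big(\int_\ft\phi(\xi)\,\psi(\xi)\,
e^{-\tpi p'(\xi)\cdot\mu}\,\dd\xi\Big),\qquad\phi=h\circ p'.
\end{equation}
By the same lemma, $\hat\phi$ has compact support in $B$.

\smallskip\noindent\emph{Step 2: retraction to $Z$.}
By \eqref{eq:curv},
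\[
S(\xi):=\dd_\xi(\mu\cdot\vartheta)
=\dd\mu\cdot\vartheta+\mu\cdot\kappa-\mu\cdot\xi .
\]
Hence $\psi\,e^{-\tpi p'\cdot\mu}=\tau\,e^{\tpi S}\,v$, where
\[
v=\Pi\,\beta\,\exp\tpi\big(\om^p-\Phi^*\gamma^p-q'(\xi)\cdot\mu
-\dd\mu\cdot\vartheta-\mu\cdot\kappa\big).
\]
The form $v$ is polynomial in $\xi$. It is a cocycle, since $\dd_\xi$ of
the bracket is $(p'(\xi)-q'(\xi)-\xi)\cdot\dd\mu=0$. Its pull-back to $Z$
is $\Pi\beta e^{\tpi\om^p}$, which by \eqref{eq:curv} is cohomologous to
$\Pi(\kappa)\beta_0$. As $Y$ retracts onto $Z$,
\[
v=\Pi(\kappa)\,\beta_0+\dd_Tv_1\qquad\text{with }v_1\in\Om_T(Y)[[\delta]].
\]
The contribution of $\dd_Tv_1$ to \eqref{eq:step1} is $\vol_T$ times the
integral over $Y$ of the exterior derivative of
\[
\int_\ft\phi(\xi)\,\tau(\xi)\,e^{\tpi S(\xi)}\,v_1(\xi)\,\dd\xi .
\]
This form has compact support in the $D$-direction because of $\tau$. It
has compact support in the $B$-direction because each of its terms contains
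a derivative of $\hat\phi(\mu)$. By Stokes' theorem the contribution is
zero.

\smallskip\noindent\emph{Step 3: integration.}
We may now replace $v$ by $\Pi(\kappa)\beta_0$. Along $Z$ we have
$\Phi^*\theta^L=\dd\mu+\dd y$. Reordering \eqref{eq:orient} costs one sign
for each plane $\fp_\alpha$, so that
\[
o_Y=(-1)^{n_+}\,o_{Z/T}\wedge o_D\wedge\prod_j(\dd\mu^j\wedge\vartheta^j).
\]
Only $\tau$ depends on $y$, and its integral over $D$ is $1$. The
$\xi$-integral then gives $\hat\phi(\mu)$. The only term of
$e^{\tpi\,\dd\mu\cdot\vartheta}$ that contributes is
$(\tpi)^{\dim T}\prod_j(\dd\mu^j\wedge\vartheta^j)$. Integration along the
$T$-orbits gives $\vol_T$. Integration over $B$ gives, by Fourier
inversion,
\[
\int_B\hat\phi(\mu)\,e^{\tpi\mu\cdot\kappa}\,\dd\mu=\phi(\kappa)
=h(p'(\kappa)).
\]
Together with \eqref{eq:step1} this is \eqref{eq:poisson}.
\end{proof}

\subsection{Proof of Theorem \ref{th:main}}
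Both sides of \eqref{eq:poisson} are continuous linear functionals of an
arbitrary Schwartz function $h$. Take $h=f_L$, where $f_L(\nu)=f(\nu/L)$.
If $\chi\in C_c^\infty(B)$ equals $1$ near $0$, then
$(1-\chi)\hat f_L\to0$ in the Schwartz topology as $L\to\infty$. By
Proposition~\ref{prop:poisson}, the difference of the two sides therefore
tends to zero. Also $f_L(p'(\kappa))\to1$. Using \eqref{eq:const}, we get
\[
\rsum_{\nu\in\Lambda^*}c(\nu)
=(\tpi)^{\dim G}\vol_G^2\,\Pi(\rho)^2\int_{[Z/T]}\Pi(\kappa)\,\beta_0 .
\]
By Proposition~\ref{prop:coeff}, the left side is
\[
\#W\,\Pi(\rho)^2\rsum_{\nu\in\Lambda^*_{++}}
\frac{d_\nu^2}{\det p''(\xi_\nu)}\,\I(\nu).
\]
On the right side, $\Pi(\kappa)$ is the Euler form of $Z\times_T\fp$, the
vertical tangent bundle of $Z/T\to Z/G$. Its integral over the fiber $G/T$
is the Euler characteristic $\#W$. Since $\beta_0$ is $G$-basic, the
integral on the right equals $\#W\int_{[Z/G]}\beta_0$. \qed

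\section{Proof of the Witten formulas}\label{sec:witten}

Let $G$ be simple and simply connected. We construct $\om^p$ on the space
\eqref{eq:M} and evaluate \eqref{eq:I} one factor at a time. Throughout,
$\nu=\lambda+\rho$ with $\lambda\in\Lambda^*_+$, and $\xi=\xi_\nu$. Square
roots of determinants are taken to be $1$ at $\delta=0$.

\subsection{Conjugacy classes}
Let $\Co$ be the class of $g=\exp\mu$, with $\mu$ in the closed fundamental
alcove. The centralizer $K$ of $g$ is connected and contains $T$. Its
positive roots $\Rt_{K,+}$ are the $\alpha\in\Rt_+$ with
$\alpha\cdot\mu\in\mathbb Z$; they define $\rho_K$, $\Pi_K$ and $W_K$. Put
$\Rt'=\Rt_+\setminus\Rt_{K,+}$ and
\[
\Vol(\Co)=\vol_{G/K}\prod_{\alpha\in\Rt'}2\sin(\pi\alpha\cdot\mu)>0 .
\]

Evaluation at $g$ identifies $H_G(\Co)$ with $\Pol(\fk)^K$. Let $\beta_Q$
be a cocycle with value $Q\in\Pol(\fk)^K$ at $g$. Since $H_G(\Co)$ is even,
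the pull-back of $\eta^p$ to $\Co$ has a primitive $\om^p_\Co$. After
subtracting a cocycle we may assume that its value at $g$ is zero. For the
term with $\delta=0$ we take the $2$-form of \cite{AMM}. By equivariance,
$\om^p_\Co$ pulls back to zero on $\Co\cap T$. We orient $\Co$ so that
\[
\Eul(T_g\Co,\xi)=(-1)^{2\rho_K\cdot\mu}\prod_{\alpha\in\Rt'}(-\alpha\cdot\xi).
\]

Define
\begin{align}
E_w(\nu)&=(-1)^{2\rho_K\cdot\mu}\,d_\nu\,
\frac{e^{-\tpi\mu\cdot w\nu}}{\prod_{\alpha\in\Rt'}(-\tpi\,\alpha\cdot w\nu)},
\notag\\
X_\Co(Q,\nu)&=\sum_{w\in W_K\backslash W}E_w(\nu)\,
\frac{Q(w\xi)}{\det^{1/2}p''_\fk(w\xi)},\label{eq:X}
\end{align}
where $p_\fk$ is the restriction of $p$ to $\fk$. The zeros of $\nu_\Co$
are the points $w^{-1}.g$ with $w\in W_K\backslash W$. By
\eqref{eq:hessian},
\[
\prod_{\alpha\in\Rt'}\frac{\alpha\cdot w\nu}{\alpha\cdot w\xi}
=\frac{\det^{1/2}p''(\xi)}{\det^{1/2}p''_\fk(w\xi)} .
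\]
Hence \eqref{eq:I}, for $\Co$ and the cocycle $\beta_Q$, is
\begin{equation}\label{eq:Iconj}
\I_\Co(\nu)=(\tpi)^{\dim\Co/2}\,\frac{\det^{1/2}p''(\xi)}{d_\nu}\,
X_\Co(Q,\nu).
\end{equation}

\begin{lemma}\label{lem:weyl}
We have $\sum_{w\in W_K\backslash W}E_w(\nu)=\Vol(\Co)\,\ol{\chi_\lambda(\Co)}$.
Consequently, if $Q/\det^{1/2}p''_\fk$ is $W$-invariant on $\ft$, then
\begin{equation}\label{eq:product}
X_\Co(Q,\nu)=\frac{Q(\xi)\,\Vol(\Co)\,\ol{\chi_\lambda(\Co)}}
{\det^{1/2}p''_\fk(\xi)} .
\end{equation}
\end{lemma}

\begin{proof}
Apply $\Pi_K(\frac1{\tpi}\frac{\partial}{\partial x})$ at $x=\mu$ to Weyl's
formula
\[
\sum_{w\in W}\det(w)\,e^{\tpi w\nu\cdot x}
=\chi_\lambda(\exp x)\prod_{\alpha\in\Rt_+}2i\sin(\pi\alpha\cdot x).
\]
Since $\Pi(w\nu)=\det(w)\Pi(\nu)$, the left side gives
\[
\#W_K\,\Pi(\nu)\sum_{w\in W_K\backslash W}
\frac{e^{\tpi\mu\cdot w\nu}}{\prod_{\alpha\in\Rt'}\alpha\cdot w\nu}.
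\]
On the right, the factors with $\alpha\in\Rt_{K,+}$ vanish at $\mu$, so all
derivatives fall on them. Their product is $(-1)^{2\rho_K\cdot\mu}$ times
the Weyl denominator of $K$ at $x-\mu$. The right side therefore gives
\[
(-1)^{2\rho_K\cdot\mu}\,\#W_K\,\Pi_K(\rho_K)\,\chi_\lambda(g)
\prod_{\alpha\in\Rt'}2i\sin(\pi\alpha\cdot\mu).
\]
Now use $\Pi_K(\rho_K)/\Pi(\rho)=(2\pi)^{\#\Rt'}\vol_{G/K}$ and take
complex conjugates.
\end{proof}

\subsection{Fusion}
For equivariant maps $a,b\colon X\to G$, Appendix~\ref{app:cs} constructs
forms $\varphi^p(a,b)\in\Om_G(X)$, linear in $p$ and natural in $X$, with
\begin{equation}\label{eq:phi1}
\dd_G\varphi^p(a,b)=(ab)^*\eta^p-a^*\eta^p-b^*\eta^p .
\end{equation}
On a $T$-invariant submanifold where $a$ and $b$ take values in $T$, and
for $\xi\in\ft$,
\begin{equation}\label{eq:phi2}
\varphi^p(a,b)(\xi)=\tfrac12\,p''_\ft(\xi)\,b^*\theta_T\cdot a^*\theta_T .
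\end{equation}
For $\delta=0$ the form is $-\frac12a^*\theta^L\cdot b^*\theta^R$.

If $(M_i,\Phi_i,\om_i^p)$, $i=1,2$, satisfy \eqref{eq:omp}, then by
\eqref{eq:phi1} so does $M_1\times M_2$, with the map $\Phi_1\Phi_2$ and
the form $\om_1^p+\om_2^p+\varphi^p(\Phi_1,\Phi_2)$. For $\delta=0$ this is
the fusion product of \cite{AMM}, with the signs of \cite{AMW2}.

\subsection{The double}
Consider $G^2$ with the commutator map $(a,b)\mapsto[a,b]$. The
substitution $t\mapsto1-t$ in \eqref{eq:eta} shows that $\eta^p$ changes
sign under $g\mapsto g^{-1}$. By \eqref{eq:phi1}, the form
\[
\om^p_{G^2}=\varphi^p(a,b)+\varphi^p(a^{-1},b^{-1})
+\varphi^p(ab,a^{-1}b^{-1})
\]
is then a primitive of $[a,b]^*\eta^p$. For $\delta=0$ it is the $2$-form
of the fused double. By \eqref{eq:phi2} its pull-back to $T^2$ is
$p''_\ft(\xi)\,\theta_b\cdot\theta_a$, where $\theta_a=a^*\theta_T$ and
$\theta_b=b^*\theta_T$.

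The zero set of $\nu_{G^2}$ is $T^2$, on which the commutator is $e$.
Orient $T^2$ by $\prod_j(\theta_b^j\wedge\theta_a^j)$. Orient $G^2$ so that
the normal bundle, which is trivial with fiber $\fp\oplus\fp$, has Euler
form $(-1)^{n_+}\Pi(\xi)^2$. Take the cocycle
$\exp(b^*\eta^{P^{(1)}}+a^*\eta^{P^{(2)}})$, where $P^{(1)},P^{(2)}$ are
linear combinations of invariant polynomials with odd formal coefficients.
Put $H=\tpi\,p''_\ft(\xi)$ and $z_i=(P^{(i)})'(\xi)$. The exponent in the
integrand on $T^2$ is
\[
H\theta_b\cdot\theta_a+z_1\cdot\theta_b+z_2\cdot\theta_a
=(H\theta_b+z_2)\cdot(\theta_a-H^{-1}z_1)-H^{-1}z_1\cdot z_2 .
\]
Shifting the odd variables $\theta_a,\theta_b$ does not change the term of
top degree. So the integral over $T^2$ is
$\vol_T^2\,\det(H)\,e^{-H^{-1}z_1\cdot z_2}$. Dividing by the Euler form
and using \eqref{eq:const} and \eqref{eq:hessian}, we find that
\eqref{eq:I} is
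\begin{equation}\label{eq:Idouble}
\I_{G^2}(\nu)=(\tpi)^{\dim G}\vol_G^2\,\frac{\det p''(\xi)}{d_\nu^2}\,
e^{-H^{-1}z_1\cdot z_2}.
\end{equation}

\subsection{Moduli spaces of flat bundles}
Fusing $s$ doubles and the classes $\Co_l$ gives a form $\om^p$ on the
space \eqref{eq:M}. The zero set of $\nu_M$ is
$M^T=T^{2s}\times\prod_l(\Co_l\cap T)$. On it the moment map of each factor
is locally constant with values in $T$, so the fusion terms vanish by
\eqref{eq:phi2}. Thus
\begin{equation}\label{eq:normal}
\om^p(\xi)\big|_{M^T}=\sum_{j=1}^sp''_\ft(\xi)\,\theta_{b_j}\cdot\theta_{a_j}.
\end{equation}
Only \eqref{eq:omp}, \eqref{eq:normal} and the $2$-form $\om$ enter below.
The result therefore applies equally to the forms of \cite[\S7]{M}, which
have the same restriction to $M^T$.

Put $\mathfrak f^p=\om^p_\red$. Let $R$ be a linear combination of
invariant polynomials with even formal coefficients. Let $P_j^{(1)}$ and
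$P_j^{(2)}$ be such combinations with odd coefficients, and let
$Q_l\in\Pol(\fk_l)^{K_l}$, where $\Co_l=G/K_l$. Set
\begin{align*}
\beta&=\exp\Big(R+\sum_{j=1}^s\big(b_j^*\eta^{P_j^{(1)}}
+a_j^*\eta^{P_j^{(2)}}\big)\Big)\prod_{l=1}^r\beta_{Q_l},\\
\tilde R(\xi)&=R(\xi)-\frac1{\tpi}\sum_{j=1}^s
p''_\ft(\xi)^{-1}(P_j^{(1)})'(\xi)\cdot(P_j^{(2)})'(\xi).
\end{align*}
Suppose that $e$ is a regular value of $\Phi$ and that $\M$ is not empty.
Then $\M$ is symplectic and connected \cite[Theorems 5.1 and 7.2]{AMM}. Let
$k$ be the order of a generic stabilizer in $\Phi^{-1}(e)$; under the
assumptions of \cite[\S7.4]{M}, this is the order of the center of $G$.

\begin{theorem}[Witten's formulas]\label{th:witten}
With the symplectic orientation on $\M$,
\begin{multline*}
\frac1{(\tpi)^{\dim\M/2}}\int_\M\beta_\red\,e^{\tpi\mathfrak f^p}\\
=k\,\vol_G^{2s-2}\rsum_{\lambda\in\Lambda^*_+}e^{\tilde R(\xi)}
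\Big(\frac{\det^{1/2}p''(\xi)}{\dim V_\lambda}\Big)^{2s+r-2}
\prod_{l=1}^rX_{\Co_l}(Q_l,\lambda+\rho),
\end{multline*}
where $p'(\xi)=\lambda+\rho$, and $X_\Co$ is given by \eqref{eq:X} and
Lemma~\ref{lem:weyl}.
\end{theorem}

\begin{proof}
Give $M$ the product orientation. By \eqref{eq:normal}, $\I(\nu)$ is
$e^{R(\xi)}$ times the product of $s$ factors \eqref{eq:Idouble} and $r$
factors \eqref{eq:Iconj}. Apply Theorem~\ref{th:main} to each coefficient
of $\beta$. Since $\dim\M=(2s-2)\dim G+\sum_l\dim\Co_l$, this gives the
formula, with $\M$ oriented by \eqref{eq:orient}.

As $\M$ is connected, this orientation differs from the symplectic one by
at most a global sign. We determine the sign from the case $\beta=1$,
$\delta=0$, $f=e^{-\|\nu\|^2}$, using the heat kernel as in \cite{Liu}.
The left side is then $\pm$ the symplectic volume, which is not zero. By
Lemma~\ref{lem:weyl}, the right side is a positive multiple of the limit of
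\[
\sum_\lambda e^{-\|\lambda+\rho\|^2/L^2}(\dim V_\lambda)^{2-2s-r}
\prod_l\ol{\chi_\lambda(\Co_l)} .
\]
By Schur's orthogonality relations, the average of $\chi_\lambda\circ\Phi$
over $M$, for the product of the invariant probability measures, is
$(\dim V_\lambda)^{1-2s-r}\prod_l\chi_\lambda(\Co_l)$. So the last sum is
the average of
$\sum_\lambda e^{-\|\lambda+\rho\|^2/L^2}\dim V_\lambda\,
\ol{\chi_\lambda}\circ\Phi$.
This function is positive, being a positive multiple of the heat kernel of
$G$ composed with $\Phi$. Hence the sign is $+$.
\end{proof}

\begin{remark}\label{rem:printed}
In \cite[\S7.4]{M} the factor $X_\Co$ is written in the product form
\eqref{eq:product} for all $Q$. By Lemma~\ref{lem:weyl} this is correct
whenever $Q/\det^{1/2}p''_\fk$ is $W$-invariant. That includes all central
classes, and all $W$-invariant $Q$ when $K=T$ or $\delta=0$. In general the
product must be read term by term in the Weyl sum, as in \eqref{eq:X}.

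For example, take $G=\on{SU}(2)$, $s=0$, and three copies of the traceless
class, so that $\M$ is a point. Let $\delta=0$, $R=0$, $Q_2=Q_3=1$, and let
$Q_1$ be the positive root. The pairing vanishes for reasons of degree.
Formula \eqref{eq:X} gives a multiple of
$\sum'_{n\ge1}\cos(n\pi/2)\sin^2(n\pi/2)=0$. The product form would give a
non-zero multiple of $\sum'_{n\ge1}\sin^3(n\pi/2)=\frac12$.
\end{remark}

\appendix

\section{Formal change of variables}

For a smooth function $u$ on $\ft$, the composition $u\circ p'$ is defined
by Taylor expansion of $u(\xi+q'(\xi))$ in $\delta$. This operation
respects products and obeys the chain rule.

\begin{lemma}\label{lem:change}
Let $u$ be a power series in $\delta$ whose coefficients are Schwartz
functions on $\ft$. Then so is $u\circ p'$. If $\hat u$ is supported in a
closed set, then so is the Fourier transform of $u\circ p'$. Moreover,
\[
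\int_\ft u(p'(\xi))\det p''_\ft(\xi)\,\dd\xi=\int_\ft u(\zeta)\,\dd\zeta .
\]
\end{lemma}

\begin{proof}
The coefficients of $u\circ p'$ are obtained from those of $u$ by
differential operators with polynomial coefficients. This proves the first
two claims. For the third, pull back the closed form $u(\zeta)\dd\zeta$ by
$(t,\xi)\mapsto\xi+tq'(\xi)$. The result is a closed form on
$[0,1]\times\ft$ that decays rapidly in $\xi$, and Stokes' theorem applies.
\end{proof}

\section{Equivariant de Rham theory}\label{app:eq}

\subsection{Standard facts}
The following can be found in \cite[Chapter 7]{BGV} and \cite{GS}.

\emph{Homotopy.} Let $\pi$ be the projection and $\iota$ the zero section
of an equivariant ball bundle. Integration along the rays is an operator
$\mathrm h$ on equivariant forms with $\iota^*\mathrm h=0$ and
$\dd_G\mathrm h+\mathrm h\dd_G=1-\pi^*\iota^*$.

\emph{Cartan's theorem.} For a locally free action on $Z$, the inclusion of
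the basic forms into $\Om_G(Z)$ induces an isomorphism in cohomology.
Applied to the actions of $G$ and $K$ on $G$, it gives
$H_G(G/K)=\Pol(\fk)^K$.

\emph{Thom and Euler forms.} A complex $T$-module with weights
$w_1,\ldots,w_n$ carries a cocycle of degree $2n$ and integral $1$,
supported in any given ball about $0$. Its pull-back to $0$ is the Euler
form $\prod_jw_j\cdot\xi$.

\emph{Localization} \cite{BV}. Let $T$ act on a compact oriented manifold
$M$, let $\nu\in\ft$, and let $\xi\in\ft$ be sufficiently close to $\nu$.
If $\sigma$ is an invariant form with $\dd_\xi\sigma=0$, then
\begin{equation}\label{eq:bv}
\int_M\sigma=\sum_F\int_F\frac{\sigma}{\Eul(N_F,\xi)},
\end{equation}
where $F$ runs over the components of the zero set of $\nu_M$, and $F$ and
$N_F$ are oriented compatibly with $M$. The case $\xi\ne\nu$ follows from
the case $\xi=\nu$ by localizing both sides to the zero set of $\xi_M$,
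which is contained in that of $\nu_M$.

\subsection{Chern--Simons forms}\label{app:cs}
We recall the part of the Bott--Shulman construction \cite{Bo}, in
Jeffrey's equivariant version \cite{J}, that is used above. For an
equivariant $\g$-valued $1$-form $A$ on a $G$-manifold $X$, put
\[
F_A(\xi)=\xi-\dd_\xi A-\tfrac12[A,A].
\]
Since $\dd_\xi^2A=-[\xi,A]$, we have $\dd_\xi F_A+[A,F_A]=0$, so $p(F_A)$
is a cocycle. For an equivariant map $b\colon X\to G$, the gauge
transformation $A\mapsto\Ad_{b^{-1}}A+b^*\theta^L$ replaces $F_A$ by
$\Ad_{b^{-1}}F_A$. It therefore leaves $p(F_A)$ unchanged.

Given $A_0,\ldots,A_n$, take $A=\sum_it_iA_i$ on the product of the
standard simplex $\Delta^n$ with $X$, and put
\[
\langle A_0,\ldots,A_n\rangle=-\int_{\Delta^n}p(F_A).
\]
Here $\dd t_1\cdots\dd t_n$ is moved to the left before integrating. These
forms are invariant under simultaneous gauge transformations of the $A_i$.
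By Stokes' theorem,
\begin{align*}
\dd_G\langle A_0,A_1\rangle&=p(F_{A_0})-p(F_{A_1}),\\
\dd_G\langle A_0,A_1,A_2\rangle&=\langle A_0,A_2\rangle
-\langle A_0,A_1\rangle-\langle A_1,A_2\rangle .
\end{align*}

On $X=G$ one has $\iota(\xi_G)\theta^L=\Ad_{g^{-1}}\xi-\xi$, and
$\langle0,\theta^L\rangle$ is the form $\eta^p$ of \eqref{eq:eta}. It is
closed because $\theta^L$ is a gauge transform of $0$. Define
\[
\varphi^p(a,b)=\big\langle0,\ b^*\theta^L,\ (ab)^*\theta^L\big\rangle .
\]
The last two entries are the gauge transforms by $b$ of $0$ and
$a^*\theta^L$, which gives \eqref{eq:phi1}. Where $a$ and $b$ take values
in $T$, and for $\xi\in\ft$,
\[
F_A=\xi-\dd t_1\,b^*\theta_T-\dd t_2\,(a^*\theta_T+b^*\theta_T).
\]
The coefficient of $\dd t_1\dd t_2$ in $p(F_A)$ is then
$-p''_\ft(\xi)\,b^*\theta_T\cdot a^*\theta_T$. Since $\Delta^2$ has area
$\frac12$, this gives \eqref{eq:phi2}. For $p=\frac12\|\xi\|^2$ and
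arbitrary $a,b$, the coefficient is
$-b^*\theta^L\cdot(ab)^*\theta^L=a^*\theta^L\cdot b^*\theta^R$, so that
$\varphi^p(a,b)=-\frac12a^*\theta^L\cdot b^*\theta^R$.

\end{document}
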